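\documentclass[prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Ps}{P_{s\bar s}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title{\boldmath A lower limit on the production of hidden-strange molecular
pentaquarks through the $\pi^-p\to K^*\Sigma$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the formation of the $K^*\Sigma$ molecular pentaquarks $\Ps$, with
$J^P=1/2^-$ and $3/2^-$, in $\pi^-p\to K^*\Sigma\to K\pi\Sigma$. Existing
calculations are tree-level fits with a stable $K^*$. They disagree on the
dominant mechanism and do not reach down to the pentaquark mass. In a unitary
isobar description with a running $K^*$ width, we derive a lower limit on the
cross section at that mass in terms of the on-shell resonance parameters.
Summed over the two charge channels, the cross section is at least $85\%$ of
the background-free Breit--Wigner peak. This holds for forces of any range,
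any $t$- and $u$-channel background, and any $\Delta^*$ contribution. We also
express the limit through the compositeness $X$, obtain an upper limit, and
give a solvable case in which the two coincide. If the production vertex does
not grow with momentum, published decay widths imply at least $45X~\mu$b for
$1/2^-$. For $3/2^-$ the limit ranges from $1.1X$ to $46X~\mu$b, depending on
the decay model. Conversely, a measurement near $p_{\rm lab}=1.8$~GeV$/c$
bounds $X\Gamma_{\pi N}$ from above without a partial-wave analysis.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Meson beams form baryon resonances directly in the $s$-channel, which makes
them well suited to testing proposed exotic states. Since the discovery of
the $P_c$ states~\cite{LHCb}, one such proposal has drawn particular
attention: an isospin-$1/2$, $S$-wave $K^*\Sigma$ molecule near
$2080$~MeV~\cite{He,Lin}. A state of this kind had appeared earlier in
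vector-baryon dynamics~\cite{Khem}. Its decays were calculated in
Refs.~\cite{Lin,Agatao}, and it enters a recent analysis of
$\pi^-p\to\phi n$~\cite{Lee}. Following Ref.~\cite{WGL}, we call the two spin
states $\Ps[1/2^-]$ and $\Ps[3/2^-]$.

Wang, Gao and Liu~\cite{WGL} fitted the $\pi^-p\to K^*\Sigma$ data with an
effective Lagrangian model and concluded that $\Ps$ exchange dominates.
Kim~\cite{Kim} later described both charge channels with a hybrid Regge model
that contains no $\Ps$, and assigned the threshold enhancement mainly to the
$\Delta(2150)$. Both calculations add tree diagrams with adjustable form
factors, so the size of a pentaquark signal depends on the assumed
background. Both also treat the $K^*$ as stable in the production step. Their
cross sections therefore vanish at the pentaquark mass, which lies below the
nominal threshold. The three-body cross sections tabulated in
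Ref.~\cite{WGL} begin $480$~MeV above that mass, and the authors note that
their method gives no access to the structure of the state.

In this work we ask how large the cross section \emph{must} be if the
molecule exists. The answer rests on two observations. First, the $K^*$
decays at a known rate, so the $K\pi\Sigma$ yield measures the norm of the
$K^*\Sigma$ wave produced by the beam. Second, the projection of this wave on
the molecule is fixed by the $\pi N$ partial width. A norm cannot be smaller
than a projection, and a lower limit follows.

The tools are standard. We use Feshbach's projection method~\cite{Feshbach}
and complex eigenvalues at real energy in the manner of Kapur and
Peierls~\cite{KP}. Writing a yield as an absorption integral is familiar from
hypernuclear physics~\cite{MY}. Line shapes of molecules with an unstable
constituent were derived for short-range interactions and pointlike sources
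in Refs.~\cite{BL,HKN}. The Schwarz inequality was used in Ref.~\cite{Big} to
limit prompt $X(3872)$ production from above (see also Ref.~\cite{AB}). To
our knowledge, a lower limit valid for an arbitrary interaction and source
has not been given before.

Section~\ref{sec2} contains the derivation and Sec.~\ref{sec3} the numerical
limits. Section~\ref{sec4} treats the Dalitz process, and Sec.~\ref{sec5}
gives a summary.

\section{THE PRODUCTION OF THE $\Ps$ WITH AN UNSTABLE $K^*$}\label{sec2}

We assume isospin symmetry, time-reversal invariance and nonrelativistic
$K^*\Sigma$ motion. We also use the isobar approximation, as in
Refs.~\cite{WGL,Lin}: the $K\pi$ pair from $K^*$ decay leaves without
rescattering, and ``the $K^*\Sigma$ cross section'' means this part of the
$K\pi\Sigma$ yield.

\subsection{Isospin and partial waves}

The amplitudes for $\pi^-p\to K^{*0}\Sigma^0$, $\pi^-p\to K^{*+}\Sigma^-$ and
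$\pi^+p\to K^{*+}\Sigma^+$ are
\begin{gather}
A_{00}=\tfrac{\sqrt2}{3}(A_{3/2}-A_{1/2}),\qquad A_{++}=A_{3/2},\notag\\
A_{+-}=\tfrac13(A_{3/2}+2A_{1/2}).
\label{iso}
\end{gather}
The isospin interference cancels in the sum
\begin{equation}
\sigma\equiv\sigma_{00}+\sigma_{+-}
=\tfrac23\sigma_{1/2}+\tfrac13\sigma_{++}.
\end{equation}
Different $J^P$ waves do not interfere in an integrated cross section. Hence
\begin{equation}
\sigma-\tfrac13\sigma_{++}
=\sigma_u\sum_{J^P}(J+\tfrac12)\R_{J^P},\qquad
\sigma_u=\frac{2\pi}{3k^2}.
\label{pw}
\end{equation}
Here $k$ is the c.m. pion momentum, and $\R_{J^P}$ is the probability that an
incoming $I=1/2$ $\pi N$ wave ends as $K^*\Sigma$. Every term is nonnegative,
so a lower limit on one $\R_{J^P}$ gives a lower limit on $\sigma$. From now
on we fix $J^P$ and drop the label.

\subsection{Wave equation and resonance parameters}

Let $W$ be the c.m. energy, $W_{\rm th}=m_{K^*}+m_\Sigma$ and
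$\epsilon=W_{\rm th}-W$. For relative momentum $q$ and reduced mass $\mu$,
set $x=q^2/2\mu$. The $K\pi$ mass is then $m=m_{K^*}-\epsilon-x$, and the
$K^*$ decays at the $P$-wave rate
\begin{equation}
\Gamma(x)=\Gamma_{K^*}\,\frac{p^3(m)}{p^3(m_{K^*})}\,\frac{m_{K^*}^2}{m^2},
\label{run}
\end{equation}
where $p(m)$ is the decay momentum. The function $\Gamma(x)$ decreases from
$\Gamma_a\equiv\Gamma(0)$ and vanishes below the $K\pi$ threshold.

Let $\Psi$ be the $K^*\Sigma$ component of the full scattering state with
unit incoming $\pi N$ flux. Eliminating all other states~\cite{Feshbach}
gives
\begin{gather}
[W-H(W)]\Psi=s_{\pi N},\label{eom}\\
H(W)=W_{\rm th}+x-\tfrac i2\Gamma(x)+U(W),
\end{gather}
with
\begin{gather}
U=V+V_Q^\dagger(W-H_Q+i0)^{-1}V_Q,\notag\\
s_c=V_Q^\dagger\chi_c^{+}.
\end{gather}
The Hamiltonian $H_Q$ acts on the eliminated channels $c=\pi N$, $\pi\Delta$,
$\phi N,\dots$ and on any compact $N^*$ states, and $V_Q$ couples these to
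$K^*\Sigma$. Its scattering states $\chi_c^+$ are normalized to
$2\pi\delta_{cc'}\delta(W-W')$. The Hermitian operator $V$ contains the
direct interaction and the dispersive part of the $K^*$ self-energy. The
source $s_{\pi N}$ includes $K^{(*)}$ exchange, hyperon exchange, other $N^*$
states and initial-state interactions.

We need only two properties of $U$. In a suitable real basis,
\begin{equation}
U^T=U,\qquad i(U-U^\dagger)=\sum_c s_cs_c^\dagger .
\label{prop}
\end{equation}
The first is time-reversal invariance. The second follows by inserting the
states $\chi_c^+$ into $2\pi V_Q^\dagger\delta(W-H_Q)V_Q$. The flux that
leaves through $K^*$ decay is
\begin{equation}
\R=\Psi^\dagger\Gamma\Psi .
\label{flux}
\end{equation}

These equations hold for either of two definitions of the $K^*\Sigma$
channel:
\begin{itemize}
\item[(a)] the band $x\le x_c=100$~MeV, i.e., $q\le320$~MeV, with higher
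momenta and their decays assigned to $H_Q$;
\item[(b)] all values of $x$.
\end{itemize}
In case (a), $\R$ counts only events in the band, and the full yield can only
be larger.

By a molecular pentaquark we mean a normalizable eigenstate of $H(W)$ for
real $W$ near the resonance,
\begin{equation}
H(W)\varphi=z(W)\varphi,\qquad \varphi^\dagger\varphi=1 .
\label{eig}
\end{equation}
Its mass, wave-function renormalization $X>0$ and total width are defined by
the usual on-shell conditions
\begin{gather}
{\rm Re}\,z(M_P)=M_P,\qquad X^{-1}=1-{\rm Re}\,z'(M_P),\notag\\
\Gamma_P=-2X\,{\rm Im}\,z(M_P).
\label{bw}
\end{gather}
If $z(W)$ is linear with a real slope across the resonance,
$M_P-i\Gamma_P/2$ is the pole position. For a stable state, $X$ is Weinberg's
compositeness~\cite{Weinberg,SHJ}, and we keep this name. It equals one if
$H$ does not depend on $W$.

By Eq.~(\ref{prop}), $i(U-U^\dagger)$ is Hermitian and symmetric, so it has
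the same expectation value in $\varphi$ and $\varphi^*$. The imaginary part
of $z=\varphi^\dagger H\varphi$ at $W=M_P$ then gives
\begin{gather}
\Gamma_P=\Gamma_3+\sum_c\Gamma_c,\notag\\
\Gamma_3=X\varphi^\dagger\Gamma\varphi,\qquad
\Gamma_c=X|\varphi^Ts_c|^2 .
\label{partial}
\end{gather}
Here $\Gamma_3$ is the three-body width due to $K^*$ decay. The width
$\Gamma_c$ is built from the molecular wave function and the
$K^*\Sigma\to c$ transition at the real mass. It is the quantity that
triangle-loop calculations~\cite{Lin,Agatao} approximate.

\subsection{The lower limit}

Since $H$ is symmetric, $\varphi^TH=z\varphi^T$. Multiplying
Eq.~(\ref{eom}) by $\varphi^T$ gives, with no pole approximation,
\begin{equation}
\varphi^T\Psi=\frac{\varphi^Ts_{\pi N}}{W-z(W)} .
\label{proj}
\end{equation}
The left side is the component of $\Psi$ along the unit vector $\varphi^*$.
If $\Psi_\perp$ denotes the orthogonal remainder, Eq.~(\ref{flux}) becomes
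\begin{equation}
\R=\bar\Gamma\left[\frac{|\varphi^Ts_{\pi N}|^2}{|W-z(W)|^2}
+\|\Psi_\perp\|^2\right],\quad
\bar\Gamma\equiv\frac{\Psi^\dagger\Gamma\Psi}{\Psi^\dagger\Psi}.
\label{split}
\end{equation}
The bracket is a resonance term plus a nonnegative remainder, with no
interference term. At $W=M_P$, Eqs.~(\ref{bw}) and (\ref{partial}) give
\begin{equation}
\|\Psi\|^2\ge|\varphi^T\Psi|^2=\frac{4X\Gamma_{\pi N}}{\Gamma_P^2}.
\label{norm}
\end{equation}
It remains to control the variation of the $K^*$ width.

\emph{Case (a).} Let $0<\Gamma_b\le\Gamma(x)\le\Gamma_a$ in the band, and let
$\langle\cdot\rangle$ denote expectation values in $\varphi$. The Schwarz
inequality gives
\begin{equation}
|\varphi^T\Psi|^2\le\langle\Gamma^{-1}\rangle\,\R .
\label{cs}
\end{equation}
From $(\Gamma_a-\Gamma)(\Gamma-\Gamma_b)\ge0$ we have
$\Gamma+\Gamma_a\Gamma_b/\Gamma\le\Gamma_a+\Gamma_b$. Averaging, and using
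the inequality of arithmetic and geometric means, yields Kantorovich's
inequality
\begin{equation}
\langle\Gamma\rangle\langle\Gamma^{-1}\rangle\le\frac1\eta,\qquad
\eta=\frac{4\Gamma_a\Gamma_b}{(\Gamma_a+\Gamma_b)^2}.
\label{kant}
\end{equation}
With $\langle\Gamma\rangle=\Gamma_3/X$, Eqs.~(\ref{pw}) and
(\ref{norm})--(\ref{kant}) give our main result,
\begin{equation}
\boxed{\;\sigma(M_P)\ge\eta\,\sigma_u(J+\tfrac12)\,
\frac{4\Gamma_{\pi N}\Gamma_3}{\Gamma_P^2}\;}
\label{main}
\end{equation}
The factor multiplying $\eta$ is the Breit--Wigner peak in the absence of
background, and we find $\eta\ge0.85$ in Sec.~\ref{sec3}. Nothing was assumed
about the range, strength or momentum dependence of $U$ and $s_{\pi N}$.
Because $\bar\Gamma\ge\Gamma_b$, Eq.~(\ref{norm}) also gives
$\R\ge4X\Gamma_b\Gamma_{\pi N}/\Gamma_P^2$.

A tree-level model has no such limit, since its background and resonance
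couplings are independent and can cancel. For a molecule, the same
$s_{\pi N}$ produces the background and drives the $\pi N$ decay. Removing
the yield would remove $\Gamma_{\pi N}$ as well.

\emph{Case (b).} Now $\Gamma(x)$ vanishes at large $x$, so we need one
condition on the high-momentum tail. Write
\begin{equation}
\Psi(q)=\frac{T(q)}{-\epsilon-x+i\Gamma(x)/2},\qquad T=s_{\pi N}+U\Psi,
\end{equation}
and let $t(x)$ be $|T|^2$ summed over spin and orbital labels. We suppose
that, for some $C\ge1$,
\begin{equation}
t(x')\le C\,t(x)\quad\text{for all }x'>x .
\label{mono}
\end{equation}
The value $C=1$ describes a production vertex that does not grow with
momentum. It applies, for example, to separable models in which $U$ and
$s_{\pi N}$ share a falling form factor, whatever its cutoff.

Let $\langle\cdot\rangle_w$ be the normalized average over $x>0$ with weight
\begin{equation}
w(x)=\frac{\sqrt x}{(x+\epsilon)^2+\Gamma^2(x)/4}.
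\end{equation}
Then $\bar\Gamma=\langle\Gamma t\rangle_w/\langle t\rangle_w$. The function
$\tilde t(x)=\sup_{x'\ge x}t(x')$ is nonincreasing and obeys
$t\le\tilde t\le Ct$. Since $\Gamma$ is also nonincreasing,
$[\Gamma(x)-\Gamma(x')][\tilde t(x)-\tilde t(x')]\ge0$. Averaging over both
arguments gives
$\langle\Gamma\tilde t\rangle_w\ge
\langle\Gamma\rangle_w\langle\tilde t\rangle_w$. Therefore
\begin{equation}
\bar\Gamma\ge\frac{\langle\Gamma\tilde t\rangle_w}{C\langle\tilde t\rangle_w}
\ge\frac{\langle\Gamma\rangle_w}{C}.
\end{equation}
For any $\Gamma_0\le\langle\Gamma\rangle_w$ we obtain
\begin{equation}
\boxed{\;\sigma(M_P)\ge\sigma_u(J+\tfrac12)\,
\frac{4X\,\Gamma_0\,\Gamma_{\pi N}}{C\,\Gamma_P^2}\;}
\label{main2}
\end{equation}
The value of $\Gamma_0$ found below is smaller than $\Gamma_b$. Thus
Eq.~(\ref{main2}) with $C=1$ also holds in case (a), without
condition~(\ref{mono}), provided the resonance parameters, including $X$,
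refer to the band.

By Eq.~(\ref{pw}), both limits remain true if $\sigma$ is replaced by
$\sigma-\sigma_{++}/3$. If the two spin states have the same mass, their
limits add.

\subsection{The upper limit and a case of equality}

Multiplying Eq.~(\ref{eom}) by $\Psi^\dagger$ and taking the imaginary part
gives the flux balance
\begin{equation}
\R+\sum_c|s_c^\dagger\Psi|^2=2\,{\rm Im}\,\Psi^\dagger s_{\pi N}\le2y,
\end{equation}
where $y=|s_{\pi N}^\dagger\Psi|$. Keeping only $c=\pi N$ in the sum gives
the ordinary unitarity limit $\R\le2y-y^2\le1$.

A stronger limit holds if all $s_c$ are proportional to one function, as for
short-range $S$-wave transitions. At $W=M_P$ the sum then equals $y^2/\beta$,
where Eq.~(\ref{partial}) gives
$\beta=\Gamma_{\pi N}/(\Gamma_P-\Gamma_3)$. Since $2y-y^2/\beta\le\beta$,
the cross section in the pentaquark's own partial wave obeys
\begin{equation}
\sigma_P\equiv\sigma_u(J+\tfrac12)\R
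\le\sigma_u(J+\tfrac12)\frac{\Gamma_{\pi N}}{\Gamma_P-\Gamma_3}.
\label{upper}
\end{equation}

To see that Eq.~(\ref{norm}) cannot be improved in general, take a constant
width $\Gamma_{K^*}$ and an energy-independent $U=vff^T$, with $f(q)$ real
and $s_c\propto f$. Then $X=\eta=1$, $\Gamma_3=\Gamma_{K^*}$, and at $W=M_P$
\begin{equation}
\Psi\propto\frac{f}{x+\epsilon-\frac i2\Gamma_{K^*}},\quad
\varphi\propto\frac{f}{x+\epsilon+\frac i2(\Gamma_P-\Gamma_{K^*})}.
\end{equation}
Any $\Gamma_P>\Gamma_{K^*}$ is obtained for a suitable $v$ with
${\rm Im}\,v<0$. For $\Gamma_P=2\Gamma_{K^*}\simeq95$~MeV one has
$\Psi\propto\varphi^*$, and the limits (\ref{main}) and (\ref{upper})
coincide for every $f$. This width lies within the range of published values
for the $\Ps$.

\section{NUMERICAL RESULTS}\label{sec3}

All numbers below follow from closed formulas, without a fit. We use
$m_{K^*}=895.6$, $\Gamma_{K^*}=47.3$, $m_\Sigma=1192.6$, $m_K=493.7$,
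$m_\pi=139.6$ and $m_N=938.3$, all in MeV.

\subsection{The constants $\eta$ and $\Gamma_0$}

Let $m_\pm=m_K\pm m_\pi$ and $u_\pm=m_\pm^2/(m^2-m_\pm^2)$.
Differentiating Eq.~(\ref{run}) gives
\begin{align}
\frac m\Gamma\frac{d\Gamma}{dm}&=1+3u_++3u_-,\\
\frac{m^2}{3\Gamma}\frac{d^2\Gamma}{dm^2}
&=u_+(u_+-1)+u_-^2+u_-(6u_+-1).
\end{align}
Every $K\pi$ mass accessible at $W=M_P$ lies below
$\sqrt2\,m_+=895.6$~MeV, so $u_+>1$. Hence $\Gamma$ is convex and lies above
its tangent at $x=0$:
\begin{equation}
\Gamma(x)\ge\Gamma_a\Big(1-\frac x{x_0}\Big),\quad
x_0=\frac{m}{1+3u_++3u_-}\bigg|_{x=0}.
\label{tan}
\end{equation}
We may therefore take $\Gamma_b=\Gamma_a(1-x_c/x_0)$.

For $\langle\Gamma\rangle_w$, we use Eq.~(\ref{tan}) and
$\Gamma\le\Gamma_a$ to find
\begin{align}
\int_0^\infty\!w\Gamma\,dx&\ge\Gamma_a\int_0^{x_0}\!
\frac{\sqrt x\,(1-x/x_0)\,dx}{(x+\epsilon)^2+\Gamma_a^2/4}\equiv N,\notag\\
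N&=4\sqrt{x_0}\;{\rm Im}\Big[(1+\zeta^2)
\Big(1-\zeta\arctan\frac1\zeta\Big)\Big],
\end{align}
where $\zeta^2=(\epsilon-i\Gamma_a/2)/x_0$ and ${\rm Re}\,\zeta>0$.
Equation~(\ref{tan}) also implies $\Gamma^2\ge\Gamma_a^2(1-2x/x_0)$ for all
$x\ge0$. Thus
\begin{equation}
\int_0^\infty\!w\,dx\le\int_0^\infty\!\frac{\sqrt x\,dx}{x^2+2bx+\rho^2}
=\frac{\pi}{\sqrt{2(\rho+b)}}\equiv D,
\end{equation}
with $\rho^2=\epsilon^2+\Gamma_a^2/4$ and $b=\epsilon-\Gamma_a^2/(4x_0)$. We
take $\Gamma_0=N/D$. Table~\ref{t1} lists the results for the two masses used
in Refs.~\cite{Lin,Agatao}.

\begin{table}[h]
\caption{Constants entering the limits. The last three rows are rounded
down.}\label{t1}
\begin{tabular}{lcc}
\hline\hline
$M_P$ (MeV) & 2080 & 2071\\
\hline
$p_{\rm lab}$ (GeV$/c$) & 1.82 & 1.80\\
$k$ (MeV) & 821.3 & 815.8\\
$\sigma_u$ ($\mu$b) & 1209 & 1225\\
$\epsilon$ (MeV) & 8.2 & 17.2\\
$\Gamma_a$ (MeV) & 45.33 & 43.19\\
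$x_0$ (MeV) & 189.5 & 181.9\\
$N$ (MeV$^{1/2}$) & 7.945 & 5.613\\
$D$ (MeV$^{-1/2}$) & 0.4084 & 0.3418\\
\hline
$\Gamma_b$ (MeV) & 21.4 & 19.4\\
$\eta$ & 0.87 & 0.85\\
$\Gamma_0$ (MeV) & 19.4 & 16.4\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Production of the $\Ps$ with $J^P=\frac32^-$}

Table~\ref{t2} converts published decay widths into limits on the cross
section. The entries inherit the model dependence of those widths.

\begin{table}[h]
\caption{Limits on $\sigma_P$ at $W=M_P$. The lower limit is
Eq.~(\ref{main2}) with $C=1$ and also applies to the full $\sigma$. The upper
limit is Eq.~(\ref{upper}) with $\Gamma_3\le\Gamma_a$, and assumes $X\le1$
and a common shape for the $s_c$. Masses and widths are in MeV, cross
sections in $\mu$b.}\label{t2}
\begin{tabular}{ccccccc}
\hline\hline
$J^P$ & Input & $M_P$ & $\Gamma_P$ & $\Gamma_{\pi N}$ & Lower & Upper\\
\hline
$3/2^-$ & \cite{Lin} & 2080 & 181.7 & 0.2 & $1.1X$ & 3.6\\
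$3/2^-$ & \cite{Agatao} & 2071 & 70 & 1.42 & $46X$ & 130\\
$3/2^-$ & \cite{Agatao} & 2071 & 105 & 1.42 & $20X$ & 57\\
$1/2^-$ & \cite{Lin} & 2080 & 216.8 & 22.7 & $45X$ & 161\\
\hline\hline
\end{tabular}
\end{table}

Reference~\cite{Lin} assumes a pure molecule, for which $X=1$.
Reference~\cite{Agatao} finds $\Gamma_{\pi N}=1.42\pm0.40$~MeV for a state
whose width from vector-baryon dynamics is $60$--$70$~MeV. The other decay
modes in Table~II of that paper sum to $35$~MeV, so we show the result both
without and with this addition. That state has several components, and its
$X$ may be below one. Under the conditions of Table~\ref{t2}, the intervals
for the two decay models are disjoint for any $X\ge0.2$.

The coupling $g=0.37$ fitted in Ref.~\cite{WGL} corresponds to
\begin{equation}
\Gamma_{\pi N}=\frac{g^2k^3(E_N-m_N)}{4\pi m_\pi^2M_P}=46~{\rm MeV},
\end{equation}
where $E_N$ is the c.m. nucleon energy. This is over thirty times either
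calculated value. With the total width of Ref.~\cite{Lin}, it would require
$\sigma\ge260X~\mu$b at $W=2080$~MeV, where the tree-level cross section is
zero. This gives a direct test of that fit.

\subsection{Production of the $\Ps$ with $J^P=\frac12^-$}

For the pure molecule of Ref.~\cite{Lin}, Table~\ref{t2} gives
$\sigma\ge45~\mu$b at $p_{\rm lab}=1.82$~GeV$/c$. A $\Delta(2150)$ of the
strength found in Ref.~\cite{Kim} can move events between the two charge
channels, but cannot reduce their sum below this value.

Unitarity also restricts the signal above threshold. By Eq.~(\ref{iso}), an
$I=1/2$, $J^P=1/2^-$ amplitude by itself gives
\begin{equation}
\sigma_{00}\le\frac{2\pi}{9k^2}<400~\mu{\rm b}\qquad(W\ge W_{\rm th}).
\end{equation}
Reference~\cite{WGL} reports a peak in its $1/2^-$ scenario that is about
$500~\mu$b higher than in its $3/2^-$ scenario. A $\Ps[1/2^-]$ alone cannot
produce a $K^{*0}\Sigma^0$ peak of this size, whatever its couplings.

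\section{DALITZ PROCESS AND EXPERIMENTAL FEASIBILITY}\label{sec4}

The decays $K^{*0}\to K^+\pi^-$ and $K^{*+}\to K^0\pi^+$ each have branching
fraction $2/3$. The value near $100\%$ used in Ref.~\cite{WGL} is the sum over
$K\pi$ charge states. In terms of the $K^*$ parts of the three-body yields,
\begin{equation}
\sigma=\tfrac32\left[\sigma_{K^*}(K^+\pi^-\Sigma^0)
+\sigma_{K^*}(K^0\pi^+\Sigma^-)\right].
\end{equation}
Both channels are needed, because $A_{3/2}$ can cancel $A_{1/2}$ in either
one separately.

A measured value or upper limit for $\sigma$ constrains the structure of the
state. At $M_P=2080$~MeV, Eq.~(\ref{main2}) with $C=1$ reads
\begin{equation}
X\Gamma_{\pi N}\le\frac{1.07~{\rm MeV}}{J+1/2}
\left(\frac{\sigma}{10~\mu{\rm b}}\right)
\left(\frac{\Gamma_P}{100~{\rm MeV}}\right)^2 .
\label{xlim}
\end{equation}
A sensitivity of $10~\mu$b would thus test the $1/2^-$ parameters of
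Ref.~\cite{Lin}, and also those of Ref.~\cite{Agatao} if $X\ge0.5$.

The $K\pi$ mass spectrum removes the need to estimate $\bar\Gamma$. By
Eq.~(\ref{flux}), $d\R/dm=\Gamma(x)\,d\|\Psi\|^2/dx$. Weighting each event by
$1/\Gamma$ therefore measures the norm of the $K^*\Sigma$ wave. In case (a),
Eq.~(\ref{norm}) gives
\begin{equation}
\int_{m_a-x_c}^{m_a}\frac{dm}{\Gamma}\,\frac{d\sigma}{dm}
\ge\sigma_u(J+\tfrac12)\frac{4X\Gamma_{\pi N}}{\Gamma_P^2},
\label{spec}
\end{equation}
where $m_a=M_P-m_\Sigma$. For $M_P=2080$~MeV the band is $787$--$887$~MeV.
Neither a partial-wave analysis nor condition~(\ref{mono}) enters
Eq.~(\ref{spec}).

These tests work in one direction. A yield below the limit excludes the
assumed resonance parameters, whereas a larger yield may come from other
waves. Subtracting one third of the $\pi^+p\to K^{*+}\Sigma^+$ yield removes
all $I=3/2$ contributions and makes the tests stronger.

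\section{SUMMARY AND PROSPECT}\label{sec5}

We have shown that a $K^*\Sigma$ molecule with a nonzero $\pi N$ width forces
a minimum $\pi^-p\to K^*\Sigma$ cross section at its own mass.
Equation~(\ref{main}) retains at least $85\%$ of the Breit--Wigner peak for
any background. Equations~(\ref{main2}) and (\ref{spec}) relate the yield to
the compositeness. Unlike the predictions of Refs.~\cite{WGL,Kim}, these
results respect unitarity, contain no fitted cutoff and apply below the
nominal threshold.

The inequalities are exact within the isobar description. They do not cover
interference between the $K^*$ band and hyperon resonances in the $\pi\Sigma$
system, which a Dalitz analysis must separate. They refer to on-shell
resonance parameters, which can differ from pole parameters if $U$ or
$s_{\pi N}$ varies rapidly across the resonance, as it would near a second
narrow $N^*$. They limit the size of the yield and do not guarantee a visible
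peak.

We have not compared the limits with data. The required beam momentum lies
within the range of the bubble-chamber exposure of Ref.~\cite{Dahl} and is
available at J-PARC. A determination of both charge channels near
$1.8$~GeV$/c$ would turn Eqs.~(\ref{xlim}) and (\ref{spec}) into experimental
bounds on the molecular content of the $\Ps$, for given decay widths.

\begin{thebibliography}{99}
\bibitem{LHCb} R.~Aaij {\it et al.} (LHCb Collaboration), Phys. Rev. Lett.
{\bf 115}, 072001 (2015); {\bf 122}, 222001 (2019).
\bibitem{He} J.~He, Phys. Rev. D {\bf 95}, 074031 (2017).
\bibitem{Lin} Y.-H.~Lin, C.-W.~Shen and B.-S.~Zou, arXiv:1805.06843, Table~3.
\bibitem{Khem} K.~P.~Khemchandani, H.~Kaneko, H.~Nagahiro and A.~Hosaka,
Phys. Rev. D {\bf 83}, 114041 (2011).
\bibitem{Agatao} B.~Agat\~ao, A.~Vertel Nieto, K.~P.~Khemchandani,
A.~Mart\'inez Torres and S.-i.~Nam, arXiv:2412.19559.
\bibitem{Lee} D.~Lee, K.~P.~Khemchandani {\it et al.}, arXiv:2612.18317.
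\bibitem{WGL} X.-Y.~Wang, Y.~Gao and X.~Liu, arXiv:2408.17076.
\bibitem{Kim} S.-H.~Kim, arXiv:2604.01074.
\bibitem{Feshbach} H.~Feshbach, Ann. Phys. (N.Y.) {\bf 5}, 357 (1958);
{\bf 19}, 287 (1962).
\bibitem{KP} P.~L.~Kapur and R.~Peierls, Proc. R. Soc. A {\bf 166}, 277
(1938).
\bibitem{MY} O.~Morimatsu and K.~Yazaki, Nucl. Phys. A {\bf 435}, 727 (1985).
\bibitem{BL} E.~Braaten and M.~Lu, Phys. Rev. D {\bf 76}, 094028 (2007).
\bibitem{HKN} C.~Hanhart, Yu.~S.~Kalashnikova and A.~V.~Nefediev,
Phys. Rev. D {\bf 81}, 094028 (2010).
\bibitem{Big} C.~Bignamini, B.~Grinstein, F.~Piccinini, A.~D.~Polosa and
C.~Sabelli, Phys. Rev. Lett. {\bf 103}, 162001 (2009).
\bibitem{AB} P.~Artoisenet and E.~Braaten, Phys. Rev. D {\bf 81}, 114018
(2010); arXiv:1007.2868.
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. {\bf 137}, B672 (1965).
\bibitem{SHJ} T.~Sekihara, T.~Hyodo and D.~Jido, Prog. Theor. Exp. Phys.
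{\bf 2015}, 063D04 (2015).
\bibitem{Dahl} O.~I.~Dahl, L.~M.~Hardy, R.~I.~Hess, J.~Kirz and D.~H.~Miller,
Phys. Rev. {\bf 163}, 1377 (1967).
\end{thebibliography}

\end{document}
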